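\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\qq}{\mathbf{q}}

\begin{document}

\title[A direct proof for Poisson integrals on non-tube domains]
{A direct proof of the $L^p$ characterization of Poisson integrals for non-tube bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Boussejra and Koufany which identifies the Poisson integrals of $L^p$ functions on the Shilov boundary of a non-tube domain with a Hardy space of solutions of the Hua system. It uses neither hyperfunctions nor the Koufany--Zhang theorem, and it treats all $p$ at once.
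\end{abstract}

\maketitle

\section{Introduction}

On a Riemannian symmetric space $\Omega=G/K$ of non-compact type, Poisson integrals are joint eigenfunctions of the algebra $\mathcal D(\Omega)^G$ of invariant differential operators. For the maximal boundary, the converse was proved by Helgason \cite{He76} for $K$-finite eigenfunctions, by algebraic means, and by Kashiwara {\it et al.} \cite{K6} in general, by means of hyperfunction boundary values. Hardy-type conditions that single out $L^p$ boundary values were given by Stoll \cite{St} and by Ben Sa\"id, Oshima and Shimeno \cite{BOS}.

When $\Omega$ is a bounded symmetric domain, the Poisson integrals $\mathcal P_sf$ over the Shilov boundary $S$ satisfy further equations, the Hua system. That this system characterizes the Poisson integrals of hyperfunctions is due to Johnson and Kor\'anyi \cite{JK} and Shimeno \cite{Sh} for tube domains, and to Berline and Vergne \cite{BV} and Koufany and Zhang \cite{KZ} for the others. Oshima and Shimeno \cite{OS} later derived such results from two-sided ideals of the enveloping algebra, still relying on \cite{K6}.

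The $L^p$ range of $\mathcal P_s$ was found by Boussejra \cite{B06} in the tube case and by Boussejra and Koufany \cite{BK} in the non-tube case; see \cite{B11} for other boundaries. Write $n$, $r$, $a$ for the dimension, the rank and the middle root multiplicity of $\Omega$, and $\mathcal E_s(\Omega)$ for the space of joint eigenfunctions that solve the Hua system. The main theorem of \cite{BK} states that {\it for $\Re s>\frac a2(r-1)$ and $1<p<\infty$, a function $F$ is of the form $\mathcal P_sf$ with $f\in L^p(S)$ if and only if $F\in\mathcal E_s(\Omega)$ and}
\begin{equation}\label{hardy}
\|F\|_{s,p}:=\sup_{t>0}e^{-t(r\Re s-n)}\Big(\int_K|F(ka_t)|^p\,dk\Big)^{1/p}<\infty .
\end{equation}
The proof in \cite{BK} takes a hyperfunction boundary value from \cite{KZ}, hence from \cite{K6}. It then settles the case $p=2$, derives an inversion formula, and reaches general $p$ by regularization and duality.

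Our proof (Theorem \ref{main}) needs none of these steps. One Fatou-type limit, together with weak compactness, reduces the theorem to $K$-finite solutions. The same limit turns a $K$-finite solution into a function on a symmetric cone. There the Hua system becomes a polynomial in a single first-order operator $B$, and the limit is killed by a second polynomial in $B$. The two polynomials have just one common root, and this forces the boundary value to live on $S$. Besides structure theory, we quote only Helgason's $K$-finite theorem and the Gindikin--Karpelevich formula. Neither involves Hua operators or $L^p$ spaces. A reader who grants \cite{KZ}, as is done in \cite{BK}, can omit the computations on the cone and Section \ref{Kfin}.

Several ingredients are borrowed. The dominated convergence in Theorem \ref{fatou} goes back to Harish-Chandra; it is used in \cite{Mi}, and in \cite{BK} for functions on $S$. Weak compactness is the classical tool for Hardy spaces. Our passage to the limit is an elementary substitute for the induced equations of \cite{JK,BV,Sh,KZ}. The Hua system is studied in Siegel coordinates in \cite{Bo}. The composite of $B$ with the gradient is a Bessel operator of \cite[Ch.~XV]{FK}, and Lemma \ref{capelli} is a Capelli-type identity, akin to the minimal polynomials of \cite{OS}. The step we have not found elsewhere is the factorization in Proposition \ref{factor} and its use in Proposition \ref{finite}.

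\section{Preliminaries}

Let $\Omega=G/K\subset V=\mathbb C^n$ be an irreducible non-tube domain of rank $r$ and multiplicities $a,b$, so that $\frac nr=1+b+\frac a2(r-1)$. Either $\Omega$ is a matrix ball $\mathbf I_{r,r+b}$, with $a=2$, or $(a,b)$ is $(4,2)$ or $(6,4)$. Throughout, $\Re s>\frac a2(r-1)$ and
$$\sigma=\tfrac12\big(\tfrac nr+s\big),\qquad \nu=\tfrac12\big(\tfrac nr-s\big),\qquad \mu=-\sigma\nu=\tfrac14\big(s^2-\tfrac{n^2}{r^2}\big).$$

The space $V$ is a Jordan triple, with $\{u\,\bar v\,w\}=uv^*w+wv^*u$ in the matrix case. Its Hermitian product $\langle\cdot,\cdot\rangle$ is normalized so that minimal tripotents have length one. Fix a frame $c_1,\dots,c_r$ with sum $\ee$, and the basis $X_1,\dots,X_r$ of a Cartan subspace $\mathfrak a$ for which $\exp(\sum t_jX_j)\cdot0=-\sum\tanh(t_j)c_j$. Put $a_t=\exp (t\sum X_j)$. The positive roots are $t_j$, $2t_j$ and $t_j\pm t_k$ $(j<k)$. Write $g\in\kappa(g)e^{H(g)}N$ for the Iwasawa decomposition, and $M$ for the centralizer of $\mathfrak a$ in $K$.

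Let $P_1=M_1A_1N_1$ be the standard parabolic subgroup with $A_1=\{a_t\}$. Put $K_1=K\cap M_1$ and $N'=N\cap M_1$. Then $S=K/K_1$. We have $\rho=\rho_1+\rho'$, where
$$\rho_0(X_j)=1,\qquad \rho_1=\tfrac nr\rho_0,\qquad \rho'(X_j)=\tfrac a2(r+1-2j).$$
The function $\tau(g)=\rho_0(H(g))$ is right invariant under $M_1N_1$, and $\tau(ga_t)=\tau(g)+rt$. For $\bar n$ in the opposite group $\bar N_1$, put $\bar n_t=a_t\bar na_{-t}$. We have the standard estimates
\begin{equation}\label{tau}
0\le\tau(\bar n_t)\le\tau(\bar n)\quad(t\ge0),\qquad |\tau(gx)-\tau(x)|\le C_g\quad(g,x\in G),
\end{equation}
with $C_g$ locally bounded. Indeed $e^{2n\tau(g)/r}=\|g\xi\|$ for a unit vector $\xi\in\bigwedge^{\rm top}\mathfrak n_1\subset\bigwedge\mathfrak g$. The vector $\bar n\xi$ is the orthogonal sum of $\xi$ and vectors of lower $A_1$-weight, and these shrink when $\bar n$ is replaced by $\bar n_t$.

We use the usual integration formulas (see \cite[Ch.~I, \S5]{GGA}):
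\begin{align}
\int_K\psi(k)\,dk&=\int_{\bar N_1}\int_{K_1}\psi(\kappa(\bar n)l)\,dl\;e^{-2n\tau(\bar n)/r}\,d\bar n,\label{int1}\\
\int_K\psi(\kappa(gk))\,dk&=\int_K\psi(k)\,e^{-2\rho(H(g^{-1}k))}\,dk.\label{int2}
\end{align}
In \eqref{int2} one may replace $\rho$ by $\rho_1$ when $\psi$ is right $K_1$-invariant. The formula also holds with $(M_1,K_1,\rho')$ in place of $(G,K,\rho)$.

The two results that we quote are the following.

\begin{theorem}[Gindikin--Karpelevich; {\cite[Ch.~IV, \S6]{GGA}}]\label{GK}
If $\Re\langle\lambda,\alpha\rangle>0$ for every root $\alpha$ of $N_1$, then $\int_{\bar N_1}e^{-(\lambda+\rho)(H(\bar n))}d\bar n$ converges absolutely and is not zero.
\end{theorem}

\begin{theorem}[Helgason {\cite{He76}, \cite[Ch.~III, \S6]{GASS}}]\label{Hel}
If $\Re\langle\lambda,\alpha\rangle\ge0$ for every positive root $\alpha$, then every $K$-finite joint eigenfunction with parameter $\lambda$ equals $\int_Ke^{-(\lambda+\rho)(H(g^{-1}k))}f(k)\,dk$ for some $f\in C(K/M)$.
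\end{theorem}

Since $\Re s>\frac a2(r-1)$, Theorem \ref{Hel} applies to $\lambda_s=s\rho_0+\rho'$, and Theorem \ref{GK} applies to its Weyl conjugate $s\rho_0-\rho'$. Thus
$$\mathbf c_s=\int_{\bar N_1}e^{-2\sigma\tau(\bar n)}\,d\bar n$$
converges absolutely and $\mathbf c_s\ne0$.

Finally we recall the Siegel model; see \cite[\S\S8--10]{Lo} and \cite[Chs.~III--VII]{FK}. Let $V=V_2\oplus V_1$ be the Peirce decomposition for $\ee$. Then $V_2$ is the complexification of a Euclidean Jordan algebra $J$ with unit $\ee$, determinant $\Delta$, symmetric cone $J_+$ and bilinear form $(x,x')=\tr(xx')$. We omit the bar over elements of $J$ in triple products, and put $P(x)x'=\frac12\{x\,x'\,x\}$. On $V_1$ the operators $R(x)w=\{x\,\ee\,w\}$, $x\in J$, are Hermitian. They define a unital Jordan homomorphism $R$, and
$$\{x\,x'\,w\}=R(x)R(x')w,\qquad \Tr R(x)R(x')=b\,(x,x').$$

The Cayley transform maps $\Omega$ onto the set of $(z,w)\in V_2\oplus V_1$ with
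$$y:=z+z^*-\{w\,\bar w\,\ee\}\in J_+ .$$
It sends $0$ to $o=(\ee/2,0)$, and its differential at $0$ is the identity. The invariant K\"ahler metric has potential $-\log\Delta(y)$. The orbits of $\bar N_1$ are the fibres of $y$. The group $M_1A_1$ acts on $y$ by linear automorphisms of $J_+$, and $\exp(\sum t_jX_j)$ sends $\ee$ to $\sum e^{-2t_j}c_j$. The subgroup $AN'$ is transitive on $J_+$. It multiplies the principal minors $\Delta_1,\dots,\Delta_r=\Delta$ by characters that are trivial on $N'$. We write $\Delta_\qq=\Delta_1^{q_1-q_2}\Delta_2^{q_2-q_3}\cdots\Delta_r^{q_r}$.

\section{The Poisson transform and the Hua system}

The Poisson transform of $f\in L^1(S)$ is
$$\mathcal P_sf(g)=\int_Ke^{-(s\rho_0+\rho_1)(H(g^{-1}k))}f(k)\,dk=\int_Ke^{-2\sigma\tau(g^{-1}k)}f(k)\,dk.$$
Its kernel is a joint eigenfunction with parameter $\lambda_s$. When $k$ is the symmetry $z\mapsto-z$, which induces the Cartan involution, the kernel equals $\Delta(y)^\sigma$. For other $k$ it is a $K$-translate of this function.

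Let $(v_i)$ be an orthonormal basis of $V=\mathfrak p^+$. We let $v_i$ and $\bar v_i$ act on functions on $G$ as left-invariant vector fields, that is, as covariant derivatives on $\Omega$. Put $\mathcal LF=\sum\bar v_kv_kF$, $\bar DF=\sum(\bar v_iF)\,v_i$ and
$$\mathcal H^{(1)}F=\sum_{j,k}(\bar v_jv_kF)\,v_jv_k^*,\qquad
\mathcal UF=\sum_{i,j,k}(\bar v_i\bar v_jv_kF)\,\{v_i\,\bar v_k\,v_j\},$$
where $\mathcal H^{(1)}$ is defined for matrix balls only. The Hua system is
\begin{align}
\mathcal H^{(1)}F&=\mu F\,I_r&&\text{for }\mathbf I_{r,r+b},\label{hua2}\\
\mathcal UF&=2\mu\,\bar DF&&\text{for the other domains.}\label{hua3}
\end{align}
We denote by $\mathcal E_s(\Omega)$ the $G$-invariant space of joint eigenfunctions with parameter $\lambda_s$ that solve it. Remark \ref{form} compares this with the formulation in \cite{BK}.

We compute these operators on functions of $y$. Let $(u_i)$ be an orthonormal basis of $J$, let $\partial_i$ be the corresponding derivatives and $\partial$ the gradient, and put $d=1+\frac a2(r-1)=\frac nr-b$. Then
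\begin{equation}\label{Pi}
\Pi x:=\sum_iP(u_i)x=\big(1-\tfrac a2\big)x+\tfrac a2(\tr x)\ee,\qquad \sum_iu_i^2=\Pi\ee=d\,\ee .
\end{equation}
To see this, write $x=\sum x_jc_j$ in a suitable frame and take a Peirce basis. Then $P(c_j)x=x_jc_j$, and $P(u)x=\frac12(x_kc_j+x_jc_k)$ for each of the $a$ basis vectors $u\in J_{jk}$.

For smooth $\theta:J_+\to V_2$ define
$$B_0\theta=\tfrac12\sum_i\{u_i\;y\;\partial_i\theta\},\qquad B=B_0+d .$$
At $y=\ee$ we have $B_0\theta=\sum u_i\,\partial_i\theta$. For a linear automorphism $h$ of $J_+$ we have $P(h^Tx)=h^TP(x)h$. Hence $B$ commutes with the pull-back $\theta\mapsto h^T\theta(h\,\cdot)$. The field $y^{-1}=\partial\log\Delta$ is invariant under these pull-backs.

\begin{lemma}\label{capelli}
For every smooth function $F$ on $J_+$ we have $B(Fy^{-1})=\partial F$. For every $\qq\in\mathbb C^r$,
$$\prod_{j=1}^r\big(B-q_j-\tfrac a2(r-j)\big)\,(\Delta_\qq\,y^{-1})=0.$$
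\end{lemma}

\begin{proof}
Let $J_j$ be the Peirce subalgebra with unit $\epsilon_j=c_1+\dots+c_j$. The field $\theta_j=\partial\log\Delta_j$ is the inverse in $J_j$ of the projection of $y$ to $J_j$. At $\ee$ its value is $\epsilon_j$ and its differential is minus that projection. So \eqref{Pi}, applied to $J_j$, gives $B_0\theta_j(\ee)=-(1+\frac a2(j-1))\epsilon_j$. Therefore
$$B(F\theta_j)=(\partial F)\,\epsilon_j+\tfrac a2(r-j)F\,\epsilon_j\qquad\text{at }\ee .$$
The case $j=r$ and equivariance give the first assertion. For $F=\Delta_\qq$ we have $\partial F(\ee)=\sum q_ic_i$, whence
$$B(\Delta_\qq\theta_j)=\big(q_j+\tfrac a2(r-j)\big)\Delta_\qq\theta_j+\sum_{i<j}(q_i-q_{i+1})\Delta_\qq\theta_i$$
at $\ee$. This holds everywhere, because $AN'$ fixes each $\theta_i$ and rescales $\Delta_\qq$. Thus $B$ is triangular on the span of the $\Delta_\qq\theta_j$, and the Cayley--Hamilton theorem gives the second assertion.
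\end{proof}

\begin{proposition}\label{factor}
Let $F$ be a smooth function of $y$, and put $\eta=(B-\sigma)(B-\nu)(Fy^{-1})$. At the point $o$,
\begin{align*}
\mathcal LF-r\mu F&=\tr\eta,\\
\mathcal H^{(1)}F-\mu FI_r&=\eta\qquad\text{(for matrix balls)},\\
\mathcal UF-2\mu\bar DF&=2\big(B-\tfrac{ar}2\big)\eta+a(\tr\eta)\ee .
\end{align*}
\end{proposition}

\begin{proof}
Lemma \ref{capelli} and $\sigma+\nu=d+b$ give
$$\eta=(B_0-b)\partial F-\mu Fy^{-1},\qquad B_0\partial F=\tfrac12\sum F_{jk}\{u_j\,y\,u_k\},$$
where subscripts denote partial derivatives. Along $w=0$ the complex Hessian of $F$ is block diagonal, with blocks $F''$ on $V_2$ and $-R(\partial F)$ on $V_1$. For the potential $-\log\Delta$ the blocks are $P(y)^{-1}$ and $R(y)^{-1}$. So the endomorphism $T$ of the holomorphic tangent bundle obtained by raising an index of the Hessian is
$$T=P(y)F''\oplus\big(-R(y)R(\partial F)\big)\qquad\text{along }w=0 .$$
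Take for $(v_k)$ the $u_i$ together with a basis of $V_1$. At $o$ we get $\mathcal LF=\Tr T=\tr\,(B_0-b)\partial F$. For matrix balls $\sum_{v_k\in V_1}v_kv_k^*=bI_r$, so $\mathcal H^{(1)}F=\sum(Tv_k)v_k^*=(B_0-b)\partial F$. This proves the first two formulas.

For the third, note that $\bar v_i\bar v_jv_kF$ is symmetric in $i,j$. By the symmetry $w\mapsto-w$, it vanishes at $o$ unless an even number of $v_i,v_j,v_k$ lie in $V_1$. Also $\{V_1\,\bar V_2\,V_1\}=0$. On a holomorphic bundle the antiholomorphic covariant derivative is the ordinary one. Hence
$$\mathcal UF(o)=\Sigma_2+2\Sigma_1,\qquad \Sigma_l=\sum_i\sum_{v_k\in V_l}\{u_i\;\bar v_k\;(\partial_iT)v_k\}.$$

At $\ee$ we have $\partial_iP(y)x=2u_ix$. The identity
$$\{u\;x\;ux\}=u\,(P(x)u)+P(u)x^2$$
is immediate for matrices, and it holds in $J$ because it involves only two elements (Shirshov--Cohn). Polarizing it in $x$, we find
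\begin{align*}
\Sigma_2&=\sum F_{ijk}\{u_i\,u_k\,u_j\}+2\sum F_{jk}\{u_i\;u_k\;u_iu_j\}\\
&=2\sum F_{ijk}\,u_i(u_ju_k)+\sum F_{jk}\,u_i\{u_j\,u_i\,u_k\}+2\,\Pi\Big(\sum F_{jk}u_ju_k\Big)\\
&=2(B_0+\Pi)B_0\partial F .
\end{align*}
For $x\in J$ and $v,v'\in V_1$ we have $(\{u_i\,\bar v\,v'\},x)=\langle R(u_i)R(x)v',v\rangle$. Using $R(u)R(x)R(u)=R(P(u)x)$, we obtain
\begin{align*}
(\Sigma_1,x)&=-\sum_i\Tr\Big[R(u_i)R(x)\Big(R(u_i)R(\partial F)+\sum_jF_{ij}R(u_j)\Big)\Big]\\
&=-b\,\big((\Pi+B_0)\partial F,\,x\big).
\end{align*}
Thus $\mathcal UF=2(B_0+\Pi)(B_0-b)\partial F$ at $o$. At that point also $\bar DF=\partial F=(B_0+\Pi)(Fy^{-1})$. So $\mathcal UF-2\mu\bar DF=2(B_0+\Pi)\eta$, and \eqref{Pi} finishes the proof.
\end{proof}

By equivariance under $\bar N_1M_1A_1$, the proposition applies at every point. For $F=\Delta^\sigma$ we have $B(Fy^{-1})=\sigma Fy^{-1}$, so $\eta=0$. Hence
\begin{equation}\label{nec}
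\mathcal P_s(L^1(S))\subset\mathcal E_s(\Omega),
\end{equation}
and $\mathcal L$ acts on $\mathcal E_s(\Omega)$ by the scalar $r\mu$. Consequently, if $F\in\mathcal E_s(\Omega)$ is a function of $y$, then
\begin{equation}\label{poly}
\begin{aligned}
(B-\sigma)(B-\nu)(Fy^{-1})&=0&&\text{for matrix balls},\\
\big(B-\tfrac{ar}2\big)(B-\sigma)(B-\nu)(Fy^{-1})&=0&&\text{for the other domains}.
\end{aligned}
\end{equation}

\begin{remark}\label{form}
(a) In \cite{KZ,BK} the third-order system is written as a linear relation between $\mathcal U$ and an operator $\mathcal W$, in which the derivatives occur in the order $v_k\bar v_i\bar v_j$. The commutation relations and Schur's lemma give $\mathcal U-\mathcal W=c\bar D$ for a constant $c$. As $\bar D\Delta^\sigma\neq0$, every nonzero combination of $\mathcal U$ and $\mathcal W$ that kills the Poisson kernel is a multiple of $\mathcal U-2\mu\bar D$. So, whatever the normalizations, \eqref{hua3} is the only relation of this kind for which the theorem can hold. Its coefficients are even in $s$. The coefficient printed in \cite[Theorem 3.2]{BK} is not, and we regard this as a misprint.

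(b) We take the ``harmonic'' functions of \cite{BK} to have the eigenvalues of the Poisson kernel. For \eqref{hua3} this is necessary, since all holomorphic functions are solutions. For \eqref{hua2} it is automatic. Indeed, view $\mathcal H^{(1)}$ as a matrix over the enveloping algebra. The traces of its powers act on any solution by the scalars $r\mu^j$. They generate $\mathcal D(\Omega)^G$, because their symbols $\tr(zz^*)^j$ generate the $K$-invariant polynomials.
\end{remark}

\section{The range of the Poisson transform on $L^p(S)$}

Let $\mathcal E_s^p(\Omega)$ be the space of all $F\in\mathcal E_s(\Omega)$ satisfying \eqref{hardy}. Note that $e^{-t(rs-n)}=e^{2r\nu t}$.

\subsection{A Fatou-type theorem}
Extend $f\in C(K/M)$ to $G$ by $f(g)=e^{-2\nu\tau(g)}f(\kappa(g))$, and put
$$\mathcal Qf(g)=\int_Kf(gk)\,dk,\qquad \tilde f(g)=\int_{K_1}f(gl)\,dl .$$
By \eqref{int2}, $\mathcal Qf$ is the integral in Theorem \ref{Hel} for $\lambda=\lambda_s$. If $f\in C(S)$, then $\mathcal Qf=\mathcal P_sf$ and $\tilde f=f$. In general $\tilde f$ is right $N_1$-invariant and $\tilde f(ga_t)=e^{-2r\nu t}\tilde f(g)$. For $m\in M_1$ we have $f(gm)=f(g\kappa(m))$ with $\kappa(m)\in K_1$, so that
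\begin{equation}\label{mean}
\int_{K_1}\tilde f(glm)\,dl=\tilde f(g).
\end{equation}

\begin{theorem}\label{fatou}
For $f\in C(K/M)$ we have, locally uniformly in $g\in G$,
$$\lim_{t\to+\infty}e^{2r\nu t}\mathcal Qf(ga_t)=\mathbf c_s\tilde f(g).$$
\end{theorem}

\begin{proof}
Write $\kappa(\bar n)\in\bar n\,m(\bar n)\,a_{-\tau(\bar n)/r}N_1$ with $m(\bar n)\in M_1$. By \eqref{int1},
$$e^{2r\nu t}\mathcal Qf(ga_t)=\int_{\bar N_1}\tilde f\big(g\,\bar n_t\,m(\bar n)\big)\,e^{-2\sigma\tau(\bar n)}\,d\bar n .$$
We have $|\tilde f(g\bar n_tm)|\le\sup_K|f|\cdot e^{-2\Re\nu\,\tau(g\bar n_t)}$. By \eqref{tau}, for $t\geq0$ and $g$ in a compact set, the integrand is therefore bounded by a constant times the integrable function $e^{-2\Re\sigma\,\tau(\bar n)}+e^{-2n\tau(\bar n)/r}$. Since $\bar n_t\to1$, the integral tends locally uniformly to $\int\tilde f(g\,m(\bar n))e^{-2\sigma\tau(\bar n)}d\bar n$. The left side is unchanged when $g$ is replaced by $gl$ with $l\in K_1$. Averaging over $l$ and using \eqref{mean}, we see that the limit is $\mathbf c_s\tilde f(g)$.
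\end{proof}

\subsection{The $K$-finite solutions}\label{Kfin}

\begin{proposition}\label{finite}
Every $K$-finite $F\in\mathcal E_s(\Omega)$ equals $\mathcal P_sf$ for some $f\in C(S)$.
\end{proposition}

\begin{proof}
By Theorem \ref{Hel}, $F=\mathcal Qf$ with $f\in C(K/M)$. It suffices to show that $\tilde f$ is right $M_1$-invariant. For then $\tilde f$ is the extension of $\tilde f|_K\in C(S)$, and $F=\mathcal Q\tilde f=\mathcal P_s\tilde f$.

Fix $g\in G$. The functions $x\mapsto\mathbf c_s^{-1}e^{2r\nu t}F(ga_tx)$ belong to $\mathcal E_s(\Omega)$. For $\bar n\in\bar N_1$ and $h\in M_1A_1$ we have $ga_t\bar nh=g\bar n_tha_t$. So, by Theorem \ref{fatou}, these functions converge locally uniformly to
$$F_\infty(\bar nh\cdot0)=\tilde f(gh).$$
Thus $F_\infty$ is a function of $y$. Formula \eqref{int2} for $M_1$ gives $\tilde f(gm)=\int_{K_1}f(gl)e^{-2\rho'(H(m^{-1}l))}dl$, that is,
\begin{equation}\label{cone}
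F_\infty(y)=\int_{K_1}f(gl)\,\Delta_\qq(l^{-1}y)\,dl,\qquad q_j=\nu-\tfrac a2(r+1-2j).
\end{equation}
Indeed $e^{-2r\nu t-2\rho'(H(m^{-1}))}$ and $\Delta_\qq(ma_t\cdot\ee)$ are both left $N'$-invariant and right $K_1$-invariant, and they agree on $A$. In particular $F_\infty$ is smooth. It lies in $\mathcal E_s(\Omega)$, since linear differential equations pass to the limit in the sense of distributions.

Put $\phi=F_\infty y^{-1}$. By \eqref{cone}, Lemma \ref{capelli} and the equivariance of $B$,
$$\prod_{j=0}^{r-1}\big(B-\nu-\tfrac a2j\big)\,\phi=0 .$$
This polynomial has simple roots, and we compare them with the roots in \eqref{poly}. The number $\sigma=\nu+s$ is not among them, because $\Re s>\frac a2(r-1)$. If $\Omega$ is not a matrix ball, then $\Re\nu<\frac{b+1}2<\frac a2$, so $\frac{ar}2$ is not among them either. The greatest common divisor of the two polynomials is therefore $B-\nu$. By B\'ezout's identity,
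$$0=(B-\nu)\phi=\partial F_\infty-\nu F_\infty y^{-1}=\Delta^\nu\,\partial(\Delta^{-\nu}F_\infty).$$
So $F_\infty$ is a multiple of $\Delta^\nu$, which means that $\tilde f(gm)=\tilde f(g)$ for all $m\in M_1$.
\end{proof}

\subsection{The $L^p$ range}

\begin{theorem}\label{main}
Let $\Re s>\frac a2(r-1)$ and $1<p<\infty$. A smooth function $F$ on $\Omega$ equals $\mathcal P_sf$ for some $f\in L^p(S)$ if and only if $F\in\mathcal E^p_s(\Omega)$. The function $f$ is unique, and
$$|\mathbf c_s|\,\|f\|_p\le\|F\|_{s,p}\le\gamma_s\|f\|_p$$
with a constant $\gamma_s$ independent of $p$ and $f$.
\end{theorem}

\begin{proof}
Let $f\in L^p(S)$. Then $\mathcal P_sf\in\mathcal E_s(\Omega)$ by \eqref{nec}. Minkowski's inequality, applied to
$$\mathcal P_sf(ka_t)=\int_Ke^{-2\sigma\tau(a_{-t}k')}f(kk')\,dk',$$
gives the upper bound with $\gamma_s=\sup_{t>0}e^{2rt\Re\nu}\,\mathcal P_{\Re s}1(a_t)$. This is finite by Theorem \ref{fatou}.

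Conversely, let $F\in\mathcal E^p_s(\Omega)$, and put $F^t(k)=\mathbf c_s^{-1}e^{2r\nu t}F(ka_t)$. These functions are bounded in $L^p(S)$. Along some sequence $t_j\to\infty$ they converge weakly to a function $f$ with $|\mathbf c_s|\,\|f\|_p\le\|F\|_{s,p}$.

For $\delta\in\hat K$, let $E_\delta$ be left convolution over $K$ with the normalized character that projects onto the $K$-type $\delta$. It commutes with $\mathcal P_s$ and with $F\mapsto F^t$. The function $E_\delta F$ is $K$-finite and lies in $\mathcal E_s(\Omega)$. By Proposition \ref{finite}, $E_\delta F=\mathcal P_sf_\delta$ with $f_\delta\in C(S)$. Theorem \ref{fatou} and weak convergence give, pointwise on $K$,
$$f_\delta=\lim_j\,(E_\delta F)^{t_j}=\lim_jE_\delta(F^{t_j})=E_\delta f .$$
Hence $E_\delta(F-\mathcal P_sf)=0$ for all $\delta$, and $F=\mathcal P_sf$ by the Peter--Weyl theorem.

Finally, suppose $\mathcal P_sf=0$. Theorem \ref{fatou}, applied to the continuous functions $E_\delta f$, shows that they all vanish. So $f=0$.
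\end{proof}

\begin{remark}
On a matrix ball one may ask for the theorem with \eqref{hua3} in place of \eqref{hua2}. The same proof works unless $\frac{ar}2=r$ is one of $\nu+1,\dots,\nu+r-1$, that is, unless $s=r+b-2j$ with $1\le j\le r-1$.

Some exception is needed. Take $r=2$ and $s=b\ge2$, so that $\nu=1$, and let $F=\Delta_\qq$ with $\qq=(0,2)$ as in \eqref{cone}. This function is invariant under the maximal unipotent group $\bar N_1N'$ and is a joint eigenfunction with parameter $\lambda_s$. Lemma \ref{capelli} gives $(B-1)(B-2)(Fy^{-1})=0$, so $F$ solves \eqref{hua3} by Proposition \ref{factor}. It does not solve \eqref{hua2}, since it would then be a multiple of $\Delta$. Hence some $E_\delta F$ solves \eqref{hua3} but not \eqref{hua2}. This function satisfies \eqref{hardy} by Theorems \ref{Hel} and \ref{fatou}, and by \eqref{nec} it is not a Poisson integral over $S$. So the use of the second-order system on matrix balls, as in \cite{BK}, is essential.
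\end{remark}

\begin{thebibliography}{99}

\bibitem{BOS} S. Ben Sa\"id, T. Oshima and N. Shimeno, \emph{Fatou's theorems and Hardy-type spaces for eigenfunctions of the invariant differential operators on symmetric spaces}, Int. Math. Res. Not. (2003), no.~16, 915--931.

\bibitem{BV} N. Berline and M. Vergne, \emph{\'Equations de Hua et noyau de Poisson}, Lecture Notes in Math. 880, Springer, 1981, 1--51.

\bibitem{Bo} A. Bonami, D. Buraczewski, E. Damek, A. Hulanicki, R. Penney and B. Trojan, \emph{Hua system and pluriharmonicity for symmetric irreducible Siegel domains of type II}, J. Funct. Anal. \textbf{188} (2002), 38--74.

\bibitem{B06} A. Boussejra, \emph{$L^p$-Poisson integral representations of solutions of the Hua system on Hermitian symmetric spaces of tube type}, J. Funct. Anal. \textbf{235} (2006), 413--429.

\bibitem{B11} A. Boussejra, \emph{Boundary behavior of Poisson integrals on boundaries of symmetric spaces}, J. Lie Theory \textbf{21} (2011), 243--261.

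\bibitem{BK} A. Boussejra and K. Koufany, \emph{Characterization of Poisson integrals for non-tube bounded symmetric domains}, arXiv:math/0609445.

\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem{He76} S. Helgason, \emph{A duality for symmetric spaces with applications to group representations, II}, Adv. Math. \textbf{22} (1976), 187--219.

\bibitem{GGA} S. Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem{GASS} S. Helgason, \emph{Geometric analysis on symmetric spaces}, 2nd ed., Amer. Math. Soc., 2008.

\bibitem{JK} K. Johnson and A. Kor\'anyi, \emph{The Hua operators on bounded symmetric domains of tube type}, Ann. of Math. \textbf{111} (1980), 589--608.

\bibitem{K6} M. Kashiwara, A. Kowata, K. Minemura, K. Okamoto, T. Oshima and M. Tanaka, \emph{Eigenfunctions of invariant differential operators on a symmetric space}, Ann. of Math. \textbf{107} (1978), 1--39.

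\bibitem{KZ} K. Koufany and G. Zhang, \emph{Hua operators and Poisson transform for bounded symmetric domains}, J. Funct. Anal. \textbf{236} (2006), 546--580.

\bibitem{Lo} O. Loos, \emph{Bounded symmetric domains and Jordan pairs}, University of California, Irvine, 1977.

\bibitem{Mi} H. L. Michelson, \emph{Fatou theorems for eigenfunctions of the invariant differential operators on symmetric spaces}, Trans. Amer. Math. Soc. \textbf{177} (1973), 257--274.

\bibitem{OS} T. Oshima and N. Shimeno, \emph{Boundary value problems on Riemannian symmetric spaces of the noncompact type}, arXiv:1011.1314.

\bibitem{Sh} N. Shimeno, \emph{Boundary value problems for the Shilov boundary of a bounded symmetric domain of tube type}, J. Funct. Anal. \textbf{140} (1996), 124--141.

\bibitem{St} M. Stoll, \emph{Hardy-type spaces of harmonic functions on symmetric spaces of noncompact type}, J. Reine Angew. Math. \textbf{271} (1974), 63--76.

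\end{thebibliography}

\end{document}
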